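\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\renewcommand{\d}{{\rm d}}
\newcommand{\Sq}{{\rm Sq}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Lifts and degenerations of simple modular Lie algebras}
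\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which simple Lie algebras of characteristic $p\geq 5$ lift to characteristic zero. The non-classical ones are a Hamiltonian algebra of dimension $p^{2r}-1$ for every $r$, and two Special algebras of characteristic $5$, which are reductions of $E_8$. We also find all the simple degenerations of the classical algebras, and the generic fibres of all the deformations of the restricted simple Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p\geq 5$. The finite-dimensional simple Lie algebras over $F$ are known thanks to Block, Wilson, Strade and Premet (see \cite{BW}, \cite{STR}, \cite{PS08}). They are the classical algebras, the Witt-Jacobson, Special, Hamiltonian and Contact algebras of Cartan type and, for $p=5$, the Melikian algebras.

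The classical algebras come from the Chevalley lattices of the complex simple Lie algebras. The others are modelled on infinite-dimensional algebras of vector fields, and they are usually regarded as having no finite-dimensional counterpart in characteristic zero. However, a simple Lie algebra over a $p$-adic field contains many lattices closed under the bracket besides those of Chevalley. So one may ask \emph{which simple modular Lie algebras really come from characteristic zero}.

This is a problem of deformation theory. The classical algebras are rigid (see \cite{RUD}). The infinitesimal deformations of the other restricted simple algebras were studied by D\v zumadildaev (see \cite{DZ}) and Viviani (see \cite{VIV1, VIV2, VIV3}). The passage from infinitesimal to formal deformations is raised, for the associated simple finite group schemes, at the end of \cite{VIV4}.

Let $R$ be a complete discrete valuation ring with residue field $F$ and fraction field $Q$. A \emph{deformation} of $L$ over $R$ is a Lie algebra $\cL$ over $R$, free of finite rank, with $\cL\otimes F\cong L$. Its \emph{generic fibre} is $\g=\cL\otimes\overline{Q}$. We call $\cL$ a \emph{lift} if $Q$ has characteristic zero. Our first Theorem answers the above question (the notations are explained in subsection 2.1).

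\begin{theo}\label{main1}
A simple Lie algebra $L$ over $F$ lifts to characteristic zero if and only if one of the following holds:
\begin{itemize}
\item[(i)] $L$ is classical and is not $\psl(n)$ with $p\mid n$;
\item[(ii)] $L$ is the Block algebra $B(2r)$, of dimension $p^{2r}-1$, for some $r\geq 1$;
\item[(iii)] $p=5$ and $L$ is one of the Special algebras $S(3)$ and $S_\tau(3)$.
\end{itemize}
The generic fibre of every lift has the same Dynkin type as $L$ in case (i), is $\fsl(p^r)$ in case (ii), and is $E_8$ in case (iii).
\end{theo}

Cases (ii) and (iii) match the Jordan subgroups of Alekseevskii \cite{ALE} for $p\geq 5$, which are $(\Z/p)^{2r}\subset {\rm PGL}(p^r)$ and $(\Z/5)^3\subset E_8$. The lifts of $B(2r)$ and $S_\tau(3)$ are built from these subgroups. In equal characteristic the answer is the following.

\begin{theo}\label{main2}
Let $L$ be a non-classical simple Lie algebra over $F$, and let $\g$ be the generic fibre of a deformation of $L$ over $F[[t]]$.
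\begin{itemize}
\item[(a)] If $\g$ is classical, then either $L=H(2r)$ and $\g=\psl(p^r)$, or $p=5$, $L=S(3)$ and $\g=E_8$.
\item[(b)] If $L$ is restricted and $\g$ is not classical, then either $\g\cong L\otimes\overline Q$, or $L=S(n)$ and $\g=S_\tau(n)$, or $L=H(2r)$ and $\g$ is a Hamiltonian algebra $H(2r;\underline 1;\omega)^{(2)}$ of dimension $p^{2r}-2$.
\end{itemize}
All these cases occur, the last one for every such $\omega$ defined over $F$.
\end{theo}

Finally, the non-classical lifts exist only over ramified rings.

\begin{theo}\label{main3}
Let $R$ have characteristic zero and absolute ramification index $e$.
\begin{itemize}
\item[(a)] $B(2r)$ lifts to $R$ if and only if $(p-1)/2$ divides $e$. If $p=5$ and $S_\tau(3)$ lifts to $R$, then $4$ divides $e$. In both cases, any two lifts become isomorphic over a finite extension of $R$.
\item[(b)] If $e=1$, every Lie algebra over $R$, free of finite rank and with simple reduction, is a Chevalley algebra.
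\end{itemize}
\end{theo}

Three of the above deformations were already available. The lift of $B(2r)$ is the trigonometric form of $\fsl(p^r)$ (see \cite{FFZ}); lattices of this kind are studied in \cite{KT}. The deformation of $H(2r)$ into $\psl(p^r)$ is the usual quantization, whose first order term is the cocycle $\Phi$ of \cite{VIV2}. The degeneration of $E_8$ to $S(3)$ within characteristic $5$ follows from a filtration found by Premet in \cite{PRE}; we give a different proof. As far as we know, the reduction of the complex $E_8$ to Special algebras and the completeness of the lists are new. Lifts modulo $p^2$ were considered by Browder and Pakianathan in \cite{BP}, and the analogous problem for reductive group schemes was solved by Prasad and Yu in \cite{PY}.

Our approach starts from the generic fibre rather than from $H^2(L,L)$. When $\g$ is $\fsl(n)$, $\mathfrak{so}(n)$ or $\mathfrak{sp}(n)$, we rescale the matrix product so that it leaves a non-zero trace on $L$. This part does not use the classification and needs only $p\neq 2$. The $p$-th power identity of subsection 3.3 is a mixed characteristic relative of the restricted Poisson structures of Bezrukavnikov and Kaledin \cite{BK}. The classification is used for the remaining generic fibres. We do not determine the scheme structure of the semi-versal deformation spaces.

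\section{Some preliminary results on deformations}

\subsection{The simple modular Lie algebras}

Let $A(n)=F[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$, with maximal ideal $\n$ and partial derivatives $D_i$. As in \cite{VIV1, VIV2}, we write $W(n)$, $S(n)$, $H(n)$ and $K(n)$ for the restricted \emph{simple} algebras of Cartan type in $n$ variables. We write $M$ for the restricted Melikian algebra.

Let $\Gamma=\Fp^n$, with standard basis $\epsilon_i$. The group algebra $F[\Gamma]$, with basis $\{e_a\}$, is identified with $A(n)$ by $e_{\epsilon_i}=1+x_i$. For $u\in F^n$, let $\partial_u$ be the derivation $e_a\mapsto (u\cdot a)e_a$.

\begin{defi}
For $n=2r$, let $\langle\,,\rangle$ be the standard symplectic form on $\Gamma$, and give $F[\Gamma]$ the Poisson bracket $\{e_a,e_b\}=\langle a,b\rangle e_{a+b}$. The Block algebra $B(2r)$ is its derived algebra, which has basis $\{e_a : a\neq 0\}$.

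For $n\geq 3$, the Albert-Frank algebra $S_\tau(n)$ is the span of the derivations $e_a\partial_u$ with $a\neq 0$ and $u\cdot a=0$.
\end{defi}

These algebras are simple and not restricted (see \cite{BLO}, \cite{AF}). The first is Hamiltonian. The second is the Special algebra $S(n;\underline 1;\Phi(\tau))^{(1)}$ of \cite{STR}.

We need the following form of the classification (see \cite{PS08}, \cite{PS06} and \cite[Chap. 4, 6, 7]{STR}; the volume and Hamiltonian forms are classified in \cite{WIL} and \cite{SKR}).

\begin{theo}\label{class}
A non-classical simple Lie algebra $L$ has a standard filtration. Its term $L_{(0)}$ is a maximal subalgebra, stable under all automorphisms, whose codimension we denote by $m$.
\begin{itemize}
\item[(a)] The dimension of $L$ is given by the following table.
$$\begin{array}{l|l|l}
\text{Witt-Jacobson} & mp^N & N\geq m\geq 1\\
\text{Special} & (m-1)(p^N-1),\ (m-1)p^N & N\geq m\geq 3\\
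\text{Hamiltonian} & p^N-2,\ p^N-1,\ p^N & N\geq m\geq 2\\
\text{Contact} & p^N-1,\ p^N & N\geq m\geq 3\\
\text{Melikian } (p=5) & 5^N & N\geq 3,\ m=5
\end{array}$$
\item[(b)] The Special algebras with $N=m$ and dimension $(m-1)(p^m-1)$ are $S(m)$ and $S_\tau(m)$; both have $\gr L=S(m)$. The Hamiltonian algebras with $N=m$ and dimension $p^m-2$ have the form $H(m;\underline 1;\omega)^{(2)}$, and they have $\gr L=H(m)$.
\item[(c)] $L$ is restricted if and only if it is $W(m)$, $S(m)$, $H(m)$, $K(m)$ or $M$. The proper subalgebras of $S(m)$ and $H(m)$ have codimension at least $m$.
\end{itemize}
\end{theo}

\subsection{Specialization and filtrations}

Let $\m$ be the maximal ideal of $R$, and $|\cdot|$ the absolute value of $\overline Q$. We denote by $\WW$ the ring of Witt vectors of $F$. We replace $R$ by a finite extension whenever this does not affect the statement to be proved.

\begin{lemma}\label{spec}
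Let $\cL$ be a deformation of a simple Lie algebra $L$.
\begin{itemize}
\item[(a)] $\g$ is simple. If $\g$ has a subalgebra of codimension $m$, so does $L$. If $\g$ has a non-zero invariant bilinear form, so does $L$.
\item[(b)] If $x\in\cL\otimes Q$ and $[x,\cL]\subset\cL$, then $x\in\cL$.
\item[(c)] If $Q$ has characteristic $p$ and $\g$ is restricted, then $L$ is restricted.
\end{itemize}
\end{lemma}
\begin{proof}
After a finite extension, an ideal or subalgebra of $\g$ meets $\cL$ in a direct summand. This reduces to an ideal or subalgebra of $L$ of the same dimension. An invariant form can be rescaled so as to be integral and non-zero modulo $\m$. This proves (a).

If (b) failed, a multiple of $x$ would reduce to a non-zero central element of $L$. For (c), let $x\in\cL$ and write $(\ad x)^p=\ad y$ with $y\in\cL\otimes Q$. Then $y\in\cL$ by (b).
\end{proof}

\begin{lemma}\label{filt}
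Let $\cL$ be a deformation of a Lie algebra $L$ with a finite decreasing filtration. Let $\{b_i\}$ be a basis of $\cL$ whose reduction is adapted to the filtration, with degrees $d_i$. If $t\in\overline Q$ and $|t|<1$ is close enough to $1$, then the elements $t^{-d_i}b_i$ span a deformation of $\gr L$ with the same generic fibre as $\cL$.
\end{lemma}
\begin{proof}
The structure constant $c_{ij}^k$ gets multiplied by $t^{d_k-d_i-d_j}$. When this exponent is negative, $c_{ij}^k$ lies in $\m$. Hence, for $|t|$ close to $1$, the new constants have absolute value less than $1$ unless $d_k=d_i+d_j$, in which case they are unchanged.
\end{proof}

\begin{pro}\label{classical}
Any two deformations over $R$ of a classical simple Lie algebra $L$ are isomorphic. Moreover $L$ has a lift if and only if it is not $\psl(n)$ with $p\mid n$, and then the lift is a Chevalley algebra.
\end{pro}
\begin{proof}
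We have $H^2(L,L)=0$ by \cite{RUD} (see also \cite{CK}). This gives the uniqueness by successive approximation. Except for $\psl(n)$ with $p\mid n$, the Chevalley algebra over $R$ reduces to $L$.

Now let $\cL$ be any lift, and take the cohomology of $0\to\cL\to\cL\to L\to 0$, where the first map is multiplication by a uniformizer. Nakayama's lemma gives $H^2(\cL,\cL)=0$. The module $H^1(\cL,\cL)$ is torsion by Whitehead's lemma, and it is torsion-free because $H^0(L,L)=0$. Hence it vanishes, and so does $H^1(L,L)$. But $\psl(n)$ has outer derivations when $p\mid n$, since it is a proper ideal of $\mathfrak{pgl}(n)$.
\end{proof}

\subsection{Squaring operation}

For $x\in L$, consider the $2$-cocycle
$$\Sq(x)(y,z)=\sum_{i=1}^{p-1}\frac{[(\ad x)^i y,(\ad x)^{p-i}z]}{i!\,(p-i)!}.$$

\begin{lemma}\label{square}
If a restricted Lie algebra $L$ lifts to $\WW/p^2$, then $\Sq(x)$ is a coboundary for every $x\in L$. In particular, $S(n)$ does not lift to $\WW/p^2$.
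\end{lemma}
\begin{proof}
Let $x_0$ and $x_0'$ be lifts of $x$ and $x^{[p]}$. Write $(\ad x_0)^p-\ad x_0'=p\phi$, with $\phi\in{\rm End}(L)$. The Leibniz formula for $(\ad x_0)^p$ gives
$$p\left(\phi[y,z]-[\phi y,z]-[y,\phi z]\right)=p!\,\Sq(x)(y,z),$$
so that $\Sq(x)=\d\phi$.

For $S(n)$ we follow \cite[Sec. 4.2]{VIV1}. The elements $y=x_1D_2$ and $z=x_1^{p-2}x_2^2D_2+2x_1^{p-1}x_2D_1$ commute, and $\Sq(D_1)(y,z)=2D_1$. On the other hand, the constant term of $\d\phi(y,z)=[y,\phi z]-[z,\phi y]$ is a multiple of $D_2$ for every $\phi$.
\end{proof}

\subsection{Symplectic forms}

We grade the differential forms on $A(n)$ by the degree of their coefficients. The de Rham cohomology of $A(n)$ is the exterior algebra on the classes of the forms $x_i^{p-1}\d x_i$ (see \cite[Prop. 3.4]{VIV1}). The next lemma is a special case of the results of \cite{SKR}; we recall its short proof.

\begin{lemma}\label{moser}
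Let $\omega$ and $\omega'$ be closed $2$-forms on $A(n)$ with the same cohomology class and the same non-degenerate constant term $\omega_0$. Then an automorphism of $A(n)$ carries $\omega'$ to $\omega$.
\end{lemma}
\begin{proof}
An automorphism $x_i\mapsto x_i+\xi_i$ with $\xi_i\in\n^2$ changes $x_i^{p-1}\d x_i$ by a closed form with terms of degree greater than $p-1$, and such a form is exact. Hence this automorphism acts trivially on cohomology.

Let $j\geq 1$ be the lowest degree occurring in $\omega-\omega'$. The component of degree $j$ is exact, so it equals $\d(\iota_\xi\omega_0)$ for some $\xi=\sum\xi_iD_i$ with $\xi_i$ homogeneous of degree $j+1$. The automorphism $x_i\mapsto x_i+\xi_i$ adds this component to $\omega'$, up to terms of higher degree. We conclude by repeating the operation.
\end{proof}

\section{The classical series}

\subsection{Two basic deformations}

Let $\zeta$ be a primitive $p$-th root of unity in characteristic zero. Put
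$$\pi=\zeta-\zeta^{-1},\qquad [j]=(\zeta^j-\zeta^{-j})/\pi .$$
Then $|\pi|^{p-1}=|p|$. Moreover $[j]\equiv j \pmod{\pi^2}$, because $\zeta^i+\zeta^{-i}\equiv 2 \pmod{\pi^2}$ for all $i$. The algebra of matrices of size $p^r$ has a basis of \emph{Weyl operators} $X_a$, for $a\in\Fp^{2r}$, such that
$$X_aX_b=\zeta^{\langle a,b\rangle}X_{a+b},\qquad X_0=1,\qquad \tr X_a=0 \ \text{ if } a\neq 0.$$
The elements $\widetilde e_a=X_a/\pi$ with $a\neq 0$ satisfy
\begin{equation}\label{sine}
[\widetilde e_a,\widetilde e_b]=[\langle a,b\rangle]\,\widetilde e_{a+b}.
\end{equation}
So they define a lift of $B(2r)$ over $\WW[\zeta+\zeta^{-1}]$ with generic fibre $\fsl(p^r)$.

Next, let $\cA$ be the algebra of operators on $F[[t]]\otimes A(r)$ generated over $F[[t]]$ by the $x_i$ and the $y_i=tD_i$. It has basis $\{x^ay^b : 0\leq a_i,b_i<p\}$, and it becomes a full matrix algebra over $F((t))$. The bracket $t^{-1}[\,,]$ reduces to the standard Poisson bracket of $A(2r)$, and the generators act through it as partial derivatives, up to sign. Since $[\cA,\cA]=\sum_i[x_i,\cA]+\sum_i[y_i,\cA]$, the derived algebra is spanned by all the monomials except the top one. Its quotient by the scalars is a deformation of $H(2r)$ with generic fibre $\psl(p^r)$.

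\subsection{The orthogonal and symplectic algebras}

\begin{pro}\label{BCD}
If a simple Lie algebra $L$ has a deformation $\cL$ with orthogonal or symplectic generic fibre, then $L$ is classical.
\end{pro}
\begin{proof}
We may assume that $\cL\otimes Q$ is the set of skew elements of a matrix algebra with involution. This set is closed under the triple product $\{x,y,z\}=xyz+zyx$, and
\begin{equation}\label{triple}
[[x,y],z]=\{x,y,z\}-\{y,x,z\}.
\end{equation}
Choose $c\in Q$ such that $c\{\,,\,,\}$ preserves $\cL$ and has a non-zero reduction $T:L^3\to L$. Since $L$ is perfect, (\ref{triple}) shows that $c\in R$. The inner derivations of $L$ are derivations of $T$.

\underline{STEP I}: $c$ is a unit.

Suppose that $c\in\m$. Then $T$ is totally symmetric by (\ref{triple}). Put $T_{a,b}=T(a,b,-)$. Expanding both sides, one checks the Jordan identity
$$\{a,b,\{x,y,z\}\}-\{x,y,\{a,b,z\}\}=\{\{a,b,x\},y,z\}-\{x,\{b,a,y\},z\}.$$
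After reduction, its left side is symmetric in $x,y$ and its right side is antisymmetric. So both vanish. Hence the operators $T_{a,b}$ commute and, by the symmetry of $T$, they satisfy $T_{a,b}T_{x,y}=T_{T_{a,b}x,\,y}$.

The values of $T$ span a non-zero ideal of $L$, so they span $L$. Therefore the commuting operators $T_{a,b}$ are not all nilpotent, and by polarization some $T_{a,a}$ is not nilpotent. Let $\Pi$ be the projection onto the generalized eigenspace of a non-zero eigenvalue of $T_{a,a}$. Since $p\neq 2$, there is a polynomial $C$ in $T_{a,a}$ with $C\Pi=C$ and $C^2T_{a,a}=\Pi$.

The element $u=Ca$ satisfies $T_{u,u}=\Pi$. Hence $u\neq 0$ and $T(u,u,u)=u$. For every inner derivation $D$ we get $Du=3\Pi(Du)$. As $1$ is not an eigenvalue of $3\Pi$, this forces $Du=0$. So $u$ is central, which is absurd.

\underline{STEP II}: $L$ is classical.

By Step I, $\cL$ is closed under $\{\,,\,,\}$. The identity
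$$2xyz=\{x,y,z\}+[x,y]z+y[x,z]+[y,z]x$$
shows that the lattice $\cA=R+\cL+\cL\cL$ is an associative algebra. It is stable under the involution. Its skew part is $\cL$, because the skew part of $xy$ is $\frac12[x,y]$. Thus $L$ is the skew part of the algebra with involution $A=\cA/\m\cA$.

The radical of $A$ meets $L$ in a nilpotent ideal, hence in $0$. So $L$ is also the skew part of a semisimple algebra with involution. Such a skew part is a direct sum of general linear, orthogonal and symplectic Lie algebras. Being simple, $L$ is orthogonal or symplectic.
\end{proof}

\subsection{The special linear algebras}

\begin{pro}\label{typeA}
Let $\cL$ be a deformation of a simple Lie algebra $L$ with generic fibre $\fsl(n)$, where $n\neq 0$ in $Q$. Then either $L\cong\fsl(n,F)$, or $Q$ has characteristic zero, $n=p^r$ and $L\cong B(2r)$.
\end{pro}
\begin{proof}
We may assume that $\cL\subset\fsl(n,Q)$. Write $xy=b(x,y)+x*y$, with $b(x,y)$ scalar and $x*y$ traceless. After a finite extension, choose $h\in Q$ with $|h|$ maximal such that $h^2b(\cL,\cL)\subset R$ and $h(\cL*\cL)\subset\cL$. Then
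$$\cA=R\oplus h\cL$$
is an associative algebra. Since $[x,y]=x*y-y*x$ and $L$ is not abelian, $h\in R$.

The bracket $\{f,g\}=h^{-1}[f,g]$ preserves $\cA$. It makes $A=\cA/\m\cA$ into the Lie algebra $F\oplus L$, which acts by derivations of the associative product. The only Lie ideals of $A$ are $0$, $F$, $L$ and $A$. By the maximality of $|h|$, the associative product is not identically zero on $L$.

If $h$ is a unit, the radical of $A$ is a Lie ideal containing neither $1$ nor $L$, so it is $0$. The centre of $A$ is $F$. Hence $A$ is a matrix algebra and $L=[A,A]=\fsl(n,F)$.

From now on let $h\in\m$, so that $A$ is a commutative Poisson algebra. We put $H_f=\{f,-\}$ and divide the proof into five steps.

\underline{STEP I}: $A$ has no non-trivial Poisson ideals.

The only candidate is $L$. If $L$ were an associative ideal, then its square would be a non-zero Poisson ideal, hence equal to $L$. So $L$ would contain a non-zero idempotent. This is impossible, because derivations kill idempotents and $L$ has no centre.

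By Harper's theorem \cite{HAR}, a finite-dimensional commutative unital $F$-algebra with no non-trivial ideal stable under all derivations is isomorphic to some $A(N)$. Thus $n^2=p^N$. It follows that $Q$ has characteristic zero, $n=p^r$ and $A=A(2r)$.

\underline{STEP II}: There is a pair $(\lambda,\mu)\neq(0,0)$ in $F^2$ such that for every $f\in A$ there exists $g\in A$ with
\begin{equation}\label{key}
\lambda f^{p-1}H_f+\mu H_f^p=H_g.
\end{equation}

Let $c$ generate the ideal $(p,h^{p-1})$ of $R$. Let $\lambda$ and $\mu$ be the residues of $p/c$ and $h^{p-1}/c$. For $f\in\cA$, let $\rho$ be the right multiplication by $f$ and put $D=h^{-1}\ad f$. These operators commute, and the left multiplication by $f$ is $\rho+hD$. Hence
$$h^{-1}\ad(f^p)=\sum_{j=1}^p\binom pj h^{j-1}\rho^{p-j}D^j .$$
The terms with $1<j<p$ are divisible by $ph$. So this operator is divisible by $c$, and the quotient reduces to the left side of (\ref{key}).

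Now write $f^p=s+hx$, with $s\in R$ and $x\in\cL$. The above operator equals $\ad x$, so $x/c\in\cL$ by lemma \ref{spec}(b). We can take for $g$ the class of $hx/c$.

\underline{STEP III}: $\mu\neq 0$.

Let $U$ be the space of closed $1$-forms on $A$ that vanish on all the $H_f$. For $\eta\in U$ and any derivation $D$, the equality $\d\eta(H_f,D)=0$ reads $H_f(\eta(D))=\eta([H_f,D])$. So the values of $\eta$ form a Poisson ideal. By Step I, a non-zero $\eta\in U$ has a non-zero constant term. This term annihilates the constant terms of the $H_f$, which are not all zero because $\n$ is not a Poisson ideal. Therefore $\dim U<2r$.

Suppose that $\mu=0$. By (\ref{key}), there are $g_i\in A$ with $x_i^{p-1}H_{x_i}=H_{g_i}$. Then the $2r$ forms $x_i^{p-1}\d x_i-\d g_i$ lie in $U$. They are independent in cohomology, a contradiction.

\underline{STEP IV}: The Poisson bracket is non-degenerate.

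Consider the Lie algebra of derivations $\cD=\sum_f AH_f$. It contains all the $H_f^p$, by (\ref{key}) and Step III. So it is closed under $p$-th powers, by Jacobson's formula for the $p$-th power of a sum and Hochschild's formula $(aH)^p=a^pH^p+(aH)^{p-1}(a)H$.

The stabilizer $\cD_0$ of $\n$ is a restricted subalgebra of $\cD$. Its codimension $s$ is the rank of the matrix $(\{x_i,x_j\})$ modulo $\n$. Let $\xi_1,\dots,\xi_s$ span a complement of $\cD_0$, and consider the linear map
$$A\to F^{p^s},\qquad f\mapsto\left(\xi_1^{a_1}\cdots\xi_s^{a_s}f \bmod\n\right)_{0\leq a_i<p}.$$
By the restricted Poincar\'e-Birkhoff-Witt theorem, its kernel is the largest $\cD$-stable subspace of $\n$. This is a Poisson ideal, hence it is $0$. So $p^{2r}\leq p^s$ and $s=2r$.

\underline{STEP V}: $L\cong B(2r)$.

By Step IV there is a closed non-degenerate $2$-form $\omega$ with $\iota_{H_f}\omega=\d f$ for all $f$. By a linear change of variables and lemma \ref{moser}, we may assume that $\omega=\omega_0+\omega_1$, where
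$$\omega_0=\sum_{i=1}^r\d x_i\wedge\d x_{i+r}=\sum_{i<j}a_{ij}\,\d x_i\wedge\d x_j,\qquad
\omega_1=\sum_{i<j}c_{ij}(x_ix_j)^{p-1}\d x_i\wedge\d x_j .$$
We extend $(a_{ij})$ and $(c_{ij})$ to alternating matrices.

Fix $i$ and take $f=\sum_ja_{ij}x_j$, which is a variable up to sign. Then $H_f=D_i+\xi+\cdots$, where $\xi$ has coefficients of degree $2p-2$ and $\iota_\xi\omega_0=-\iota_{D_i}\omega_1$. Here and below, the dots stand for terms of higher degree. Jacobson's formula gives $H_f^p=(\ad D_i)^{p-1}\xi+\cdots$, and therefore
$$\iota_{H_f^p}\,\omega=-D_i^{p-1}\Big(\sum_jc_{ij}(x_ix_j)^{p-1}\d x_j\Big)+\cdots=\sum_jc_{ij}x_j^{p-1}\d x_j+\cdots .$$
By (\ref{key}), the form $\lambda f^{p-1}\d f+\mu\,\iota_{H_f^p}\omega$ is exact, so it contains no term $x_j^{p-1}\d x_j$. Hence $\lambda a_{ij}+\mu c_{ij}=0$ for all $i,j$. This means that
$$\omega=\sum_{i=1}^r\left(1+\nu(x_ix_{i+r})^{p-1}\right)\d x_i\wedge\d x_{i+r},\qquad \nu=-\lambda/\mu .$$

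If $\nu=0$, then $1=\pm\{x_1,x_{r+1}\}$ lies in $\{A,A\}=L$, which is false. So we can rescale the variables and the bracket in order to get $\nu=1$. Then $\omega$ has the same constant term and the same cohomology class as
$$\sum_{i=1}^r\frac{\d x_i}{1+x_i}\wedge\frac{\d x_{i+r}}{1+x_{i+r}}.$$
Up to sign, this form defines the Poisson bracket of $F[\Fp^{2r}]$. By lemma \ref{moser}, we conclude that $L=\{A,A\}\cong B(2r)$.
\end{proof}

\subsection{The projective special linear algebras}

\begin{pro}\label{projA}
Let $Q$ have characteristic $p$. Suppose that a non-classical simple Lie algebra $L$ has a deformation with generic fibre $\psl(n)$, where $p\mid n$. Then $n=p^r$ and $L\cong H(2r)$.
\end{pro}
\begin{proof}
By lemma \ref{spec}, $L$ is restricted and has a non-zero invariant form. Its dimension $n^2-2$ is congruent to $-2$ modulo $p$, which excludes $W(m)$, $K(m)$ and $M$. The algebra $S(m)$ has a non-zero invariant form only if $m=3$ (see \cite[Chap. 4, Sec. 6]{FS}), and $n^2-2=2(p^3-1)$ has no integer solution. So $L=H(2r)$ and $n^2=p^{2r}$.
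\end{proof}

\section{The exceptional types}

\subsection{Reduction to $E_8$}

\begin{pro}\label{dims}
Let $L$ be a non-classical simple Lie algebra of dimension $14$, $52$, $78$, $133$ or $248$. Then $p=5$, the dimension is $248$, and $L$ is $S(3)$ or $S_\tau(3)$.
\end{pro}
\begin{proof}
We use Theorem \ref{class}. None of the five numbers is prime or divisible by $p^2$. None of them becomes a proper power of $p$ after adding $1$ or $2$. So $L$ is Special, of dimension $(m-1)(p^N-1)\geq 2(5^3-1)=248$. Equality forces $p=5$ and $N=m=3$.
\end{proof}

\subsection{A lattice in $E_8$}

In the rest of this section $p=5$. Let $\g$ be the Lie algebra of type $E_8$ over $\overline Q$, where $Q$ has characteristic zero, and let $G=\Aut\g$. We use the following result (see \cite{ALE}, \cite{GRI} and \cite[Sec. 8]{AGMV}): \emph{$G$ has a unique conjugacy class of non-toral elementary abelian $5$-subgroups $J$; they have order $5^3$, and the normalizer of $J$ induces ${\rm SL}(3,\mathbb F_5)$ on $J$.}

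Let us recall a model for $J$ (see \cite{ELD}). If $V$ and $V'$ have dimension $5$, then
$$\g=\fsl(V)\oplus\fsl(V')\oplus N\oplus N^*,\qquad N=(V\otimes\Lambda^2V')\oplus(\Lambda^2V\otimes V'^*).$$
The kernel of ${\rm SL}(V)\times{\rm SL}(V')\to G$ is generated by $(\zeta,\zeta^2)$. For $a\in P=\mathbb F_5^2$, choose Weyl operators $X_a$ on $V$ and $Z_a$ on $V'$ such that
$$X_aX_b=\zeta^{\langle a,b\rangle}X_{a+b},\qquad Z_aZ_b=\zeta^{3\langle a,b\rangle}Z_{a+b}.$$
If $a\neq 0$, the eigenvalues of $X_a$ and of $Z_a$ are the five fifth roots of unity. The map $a\mapsto(X_a,Z_{2a})$ is a homomorphism from $P$ to $G$. Together with $(\zeta,1)$, its image generates a subgroup $J\cong(\Z/5)^3$.

Let $\Gamma$ be the character group of $J$, so that $\g=\bigoplus_{a\in\Gamma}\g_a$. The fixed space of $(\zeta,1)$ is $\fsl(V)\oplus\fsl(V')$. The element $(X_a,Z_{2a})$ multiplies both $X_b$ and $Z_b$ by $\zeta^{2\langle a,b\rangle}$. So we can identify $P$ with a plane of $\Gamma$ in such a way that
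$$\g_0=0,\qquad \g_a=\overline Q X_a\oplus\overline Q Z_a\quad\text{for } a\in P\setminus 0.$$
In particular $J$ is non-toral, and its normalizer acts transitively on the planes of $\Gamma$.

Choose $Q$ so large that all these data, including the normalizer, are defined over it. We define
\begin{equation}\label{ball}
\cL_a=\{x\in\g_a(Q) : \text{all the eigenvalues of } \ad x \text{ are integral}\},\qquad \cL=\bigoplus_{a\neq 0}\cL_a .
\end{equation}

\begin{pro}\label{E8}
$\cL$ is a lift of $S_\tau(3)$. The values of its Killing form generate the ideal $(\pi^7)$.
\end{pro}
\begin{proof}
The normalizer of $J$ preserves $\cL$, and any two elements of $\Gamma$ lie in a plane. So every computation involving two homogeneous components can be done inside $P$.

\underline{STEP I}: For $a\in P\setminus 0$, a basis of $\cL_a$ is given by
$$u_a=\pi^{-1}(X_a+2Z_a),\qquad v_a=X_a .$$

Up to sign, the eigenvalues of $\ad(\alpha X_a+\beta Z_a)$ are $0$ and, for all $i$ and all $j\neq k$,
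$$\alpha(\zeta^j-\zeta^k),\quad \beta(\zeta^j-\zeta^k),\quad \alpha\zeta^i+\beta(\zeta^j+\zeta^k),\quad \alpha(\zeta^j+\zeta^k)-\beta\zeta^i .$$
The first two families are integral if and only if $\pi\alpha,\pi\beta\in R$. In that case the last two are congruent modulo $R$ to $\alpha+2\beta$ and to $2\alpha-\beta=2(\alpha+2\beta)-5\beta$, respectively. Hence $\cL_a$ is defined by the conditions $\pi\alpha\in R$ and $\alpha+2\beta\in R$.

In the coordinates $(\pi\alpha,\alpha+2\beta)$, we have $u_a=(1,5/\pi)$ and $v_a=(\pi,1)$. The determinant is $-4$, which is a unit.

\underline{STEP II}: $\cL$ is closed under the bracket.

If $a,b\in P$ are dependent, then $[\g_a,\g_b]=0$. Otherwise, with $j=\langle a,b\rangle$, we compute
$$[u_a,u_b]=2[3j]\,u_{a+b}+\frac{[j]-2[3j]}{\pi}\,v_{a+b},\qquad
[u_a,v_b]=[j]\,v_{a+b},\qquad [v_a,v_b]=\pi[j]\,v_{a+b}.$$
Since $[j]-2[3j]\equiv-5j\equiv 0\pmod{\pi^2}$, all the coefficients are integral. The same formulas describe the reduction $L=\bigoplus L_a$ on a plane:
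\begin{equation}\label{plane}
\bigoplus_{a\in P\setminus 0}L_a\cong B(2)\otimes F[\varepsilon]/(\varepsilon^2),\qquad u_a\mapsto e_a,\quad v_a\mapsto\varepsilon e_a .
\end{equation}

\underline{STEP III}: $L$ is simple and not restricted.

Let $x\in L_a$. By (\ref{plane}), applied to a plane containing $a$ and $b$, the derivation $(\ad x)^5$ acts on each $L_b$ as a scalar. Given $b\neq c$, choose a plane containing them, and in it an element $a$ with $\langle a,b\rangle\neq\langle a,c\rangle$. Then $(\ad u_a)^5$ has different eigenvalues on $L_b$ and $L_c$. So every ideal of $L$ is graded.

Let $I$ be a non-zero ideal and let $0\neq x\in I\cap L_a$. By (\ref{ball}), a lift of $x$ to $\cL_a$ has an adjoint eigenvalue which is a unit, so $\ad x$ is not nilpotent. Hence $(\ad x)^5$ is non-zero on some $L_b$, and $b$ is independent of $a$. It follows that $L_{a+b}=[x,L_b]\subset I$.

Now, if $L_c\subset I$ and $c'$ is independent of $c$, then (\ref{plane}) gives $L_{c'}=[L_c,L_{c'-c}]\subset I$. Applying this twice, we get $I=L$.

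Finally, $(\ad u_a)^5$ is a non-zero derivation of degree $0$. It is not inner because $L_0=0$.

Classical algebras are restricted, and so is $S(3)$. Since $\dim L=248$, proposition \ref{dims} gives $L\cong S_\tau(3)$.

On $\fsl(V)\oplus\fsl(V')$, the Killing form $\kappa$ of $\g$ is $60$ times the sum of the two trace forms. Hence
$$\kappa(u_a,u_{-a})=1500/\pi^2,\qquad \kappa(u_a,v_{-a})=300/\pi,\qquad \kappa(v_a,v_{-a})=300 .$$
These values generate $(\pi^7)$.
\end{proof}

\subsection{The degeneration in characteristic $5$}

Let $\mathcal X$ be the affine $\WW$-scheme of Lie brackets on $\WW^{248}$. Let $Y\subset \mathcal X_F$ be the closure of the orbit of the classical algebra $E_8$.

\begin{pro}\label{degen}
$S(3)$ lifts to characteristic zero. It also has a deformation over $F[[t]]$ with generic fibre $E_8$.
\end{pro}
\begin{proof}
The first claim follows from proposition \ref{E8} and lemma \ref{filt}, since $\gr S_\tau(3)=S(3)$. For the second it is enough to show that $S(3)\in Y$, because we can then choose a curve through this point that meets the orbit of $E_8$.

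Suppose that $S(3)\notin Y$. The simple brackets outside $Y$ form an open subset $U$ of $\mathcal X_F$ which contains the orbit of $S(3)$. The only classical algebra of dimension $248$ is $E_8$. So, by proposition \ref{dims}, every point of $U$ is isomorphic to $S(3)$ or to $S_\tau(3)$.

Consider the points of $\mathcal X$, over finite extensions of $\WW$, whose reduction lies in $U$. They form a non-empty finite union of affinoid spaces. The discriminant $\Delta$ of the Killing form does not vanish at any of them, since their generic fibres are simple. By the maximum modulus principle (see \cite[6.2.1]{BGR}), $|\Delta|$ attains its maximum at one of these points, say $\cL$.

Apply lemma \ref{filt} to $\cL$ and to the standard filtration of its reduction. We get a point with reduction $S(3)$, whose discriminant is $t^{-2\sum d_i}\Delta(\cL)$. The algebra $S(3)$ has dimension $3$ in its only negative degree $-1$, and dimension $15$ in degree $1$. So $\sum d_i>0$, and the new discriminant has larger absolute value. This is a contradiction.
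\end{proof}

\begin{rem}
It follows that $\dim H^2(S(3),S(3))\geq 5$ for $p=5$. So the list of cocycles in \cite[Theo. 1.2]{VIV1}, which we do not use, is incomplete in this case (compare \cite{LR}, where dimension $3$ is exceptional in characteristic zero).

Indeed, $\dim\Der S(3)=252$ by \cite{CEL}. If $\dim H^2\leq 4$, the tangent space of $\mathcal X_F$ at $S(3)$ would have dimension at most $248^2-248=\dim Y$. Then $\mathcal X_F$ would coincide with $Y$ near $S(3)$. This would give $S_\tau(3)\in Y$, contradicting lemma \ref{spec}(c).
\end{rem}

\section{Proof of the Main Theorems}

\subsection{Lifts}

\begin{proof}[Proof of Theorem \ref{main1}]
The classical algebras are covered by proposition \ref{classical}. Suppose that $L$ is not classical and has a lift. The generic fibre $\g$ is simple by lemma \ref{spec}. It is neither orthogonal nor symplectic, by proposition \ref{BCD}. If $\g=\fsl(n)$, proposition \ref{typeA} gives case (ii). If $\g$ is exceptional, proposition \ref{dims} gives case (iii) and $\g=E_8$.

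Conversely, the required lifts are provided by (\ref{sine}) and by propositions \ref{E8} and \ref{degen}.
\end{proof}

\subsection{Deformations in equal characteristic}

\begin{proof}[Proof of Theorem \ref{main2}]
(a) Here $L$ is restricted by lemma \ref{spec}(c). The statement follows from propositions \ref{BCD}, \ref{typeA}, \ref{projA} and \ref{dims}. The two cases occur by subsection 3.1 and proposition \ref{degen}.

(b) First let $L$ be $W(m)$, $K(m)$ or $M$, with $m=5$ in the last case. Then $\dim H^2(L,L)=m$ by \cite[Theo. 1.1]{VIV1}, \cite[Theo. 1.1]{VIV2} and \cite{VIV3}. The Lie algebra of the reduced group $\Aut L$ normalizes $L_{(0)}$, so it meets $\ad L$ inside $\ad L_{(0)}$. Hence $\dim\Aut L\leq\dim\Der L-m$.

In the scheme of Lie brackets, the orbit of $L$ therefore has dimension at least
$$(\dim L)^2-\dim\Der L+m=\dim Z^2(L,L),$$
which is the dimension of the tangent space at $L$. So the orbit is open, and $\g\cong L\otimes\overline Q$.

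Now let $L$ be $S(n)$ or $H(n)$, and let $m$ and $N$ be the invariants of $\g$ in Theorem \ref{class}. By lemma \ref{spec}(a) and Theorem \ref{class}(c), we have $m\geq n$. The algebra $\g$ is not Melikian, since $\dim L$ is not a power of $p$. So $N\geq m\geq n$.

If $L=H(n)$, the table shows that $\dim\g=p^n-2$ is possible only if $\g$ is Hamiltonian with $N=m=n$.

If $L=S(n)$, the table leaves two possibilities. Either $\g$ is Special with $N=m=n$, or $p^N-k=(n-1)(p^n-1)$ with $0\leq k\leq 2$. In the second case $p^n$ divides $n-1-k$, so that $n=3$, $k=2$ and $p^N=2p^3$, which is absurd.

We conclude by Theorem \ref{class}(b). All the cases occur, as one sees by applying lemma \ref{filt} to a constant deformation.
\end{proof}

\subsection{Ramification}

\begin{proof}[Proof of Theorem \ref{main3}]
(a) Let $L$ be $B(2r)$ or $S_\tau(3)$, with its grading by $\Gamma$, and let $\cL$ be a lift over $R$. For every non-zero homogeneous $x\in L$, the derivation $(\ad x)^p$ acts on $L_b$ as a scalar $\chi_x(b)$. Explicitly, $\chi_x(b)=\langle a,b\rangle$ for $x=e_a$, and $\chi_x(b)=(u\cdot b)^p$ for $x=e_a\partial_u$. The functions $\chi_x$ are additive and non-zero, and their kernels have trivial intersection.

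\underline{STEP I}: The grading lifts to $\cL$.

The action of $\Der L$ on cochains is compatible with $p$-th powers, and $L$ acts trivially on $H^2(L,L)$. Hence the derivations $(\ad x)^p$ act trivially too. So $H^2(L,L)$ is concentrated in degree $0\in\Gamma$.

Lift the grading to the module $\cL$, and let $\varpi$ be a uniformizer. Suppose that the part of the bracket of non-zero degree is $\varpi^k\psi$, with $k\geq 1$. By the Jacobi identity, $\psi$ reduces to a cocycle with no component of degree $0$, hence to a coboundary. A change of basis congruent to $1$ modulo $\varpi^k$ then replaces $k$ by $k+1$. The process converges because $R$ is complete.

\underline{STEP II}: $\cL$ is unique up to finite extension.

The grading gives an action of $J={\rm Hom}(\Gamma,\mu_p)$ on $\g$ with no non-zero fixed vectors. No non-zero homogeneous element of $L$ is ad-nilpotent. Therefore $\cL_a$ is the set of the elements of $\g_a(Q)$ with integral adjoint eigenvalues, and the same holds after any finite extension. So $\cL$ is determined by the pair $(\g,J)$.

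If $\g=E_8$, then $J$ is non-toral and hence unique up to conjugacy. If $\g=\fsl(p^r)$, then $J$ has odd order, so it lies in ${\rm PGL}(p^r)$. It has order $p^{2r}$, and its inverse image acts irreducibly because $\g^J=0$. Its commutator pairing is non-degenerate by Schur's lemma, so $J$ is conjugate to the group of Weyl operators. Thus $\cL$ becomes isomorphic to (\ref{sine}) or to (\ref{ball}).

\underline{STEP III}: The ramification index.

The values of the Killing form generate an ideal of $R$, so its valuation lies in $\frac1e\Z$ when $p$ has valuation $1$. For $S_\tau(3)$ this valuation is $7/4$, by proposition \ref{E8}. For $B(2r)$ it is $2r-2/(p-1)$, because $\kappa(\widetilde e_a,\widetilde e_{-a})=2p^{2r}/\pi^2$. This gives the two divisibility conditions.

Conversely, suppose that $(p-1)/2$ divides $e$. Since $F$ is algebraically closed, $R$ contains the unique extension of $\WW$ of degree $(p-1)/2$, which is $\WW[\zeta+\zeta^{-1}]$. Hence (\ref{sine}) is defined over $R$.

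(b) If $e=1$, then part (a) and lemma \ref{square} exclude cases (ii) and (iii) of Theorem \ref{main1}. We conclude by proposition \ref{classical}.
\end{proof}

\end{document}
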